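\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\dd}{\mathrm{d}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{assumption}{Assumption}
\renewcommand{\theassumption}{\Alph{assumption}}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\title{A short proof of the convergence of the lead-lag estimator\\ for non-synchronous data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hoffmann, Rosenbaum and Yoshida estimate the time lag between two semi-martingales, observed at random non-synchronous times, by maximizing a shifted Hayashi--Yoshida contrast. We give a short proof of their convergence theorem. A single integration by parts, valid for every shift, writes the contrast as an explicit bracket term plus a remainder that is uniformly small. The bracket term vanishes away from the true lag and is close to the covariation next to it. The proof uses only textbook stochastic calculus, and does not rely on the consistency of the Hayashi--Yoshida estimator. It shows that, with probability tending to one, the error is less than twice the largest gap between observations.
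\end{abstract}

\section{Introduction}

When two financial assets are related, the price moves of one are often echoed by the other a short time later. This is the lead-lag effect, and one would like to measure the delay from recorded prices. At high frequency the task is complicated by the fact that the two assets trade at irregular times which seldom coincide.

Hoffmann, Rosenbaum and Yoshida \cite{HRY} proposed a continuous-time model for this effect, with an estimator built on the covariation estimator of Hayashi and Yoshida \cite{HY05}. Their Theorem~1 gives consistency and a rate, for sampling times that may depend on the prices. Their contrast has since been used empirically by Huth and Abergel \cite{HA}, and adapted to fractional Brownian motions by Chiba \cite{Chiba} and to multi-scale lags by Hayashi and Koike \cite{HKo}. Koike \cite{Koike} studied the law of its maximum. These later theoretical works take the sampling times to be deterministic or independent of the driving processes, so they do not contain the original theorem. We know of no proof of that theorem other than the one in \cite{HRY}, and our aim is to give a simpler one.

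\subsection{Motivation}

\begin{enumerate}
\item[(1)] The proof in \cite{HRY} has two unrelated halves. For shifts far from the true lag, the contrast is written as a martingale, by means of stopped sampling intervals and two measurability lemmas. For shifts near the true lag, it is compared with a Hayashi--Yoshida estimator, whose consistency is quoted from \cite{HY05,HKu}. This comparison needs another stopping-time lemma and a merging procedure for the sampling intervals, called $\Pi$-reduction.

\item[(2)] One observation replaces both halves. Under the assumptions of \cite{HRY}, a short sampling interval is known as soon as it starts. So the weight that the contrast gives to a pair of intervals is known as soon as \emph{both} have started, whatever the shift. Before that time, the product of the two running increments is zero. We may therefore integrate by parts for all shifts at once. An exponential inequality disposes of the stochastic integrals, and the remaining term is evaluated path by path.

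\item[(3)] Several ingredients are borrowed. At zero shift, the representation of the error of the Hayashi--Yoshida estimator by integration by parts is due to Hayashi and Yoshida \cite{HY11}, who use a predictability condition of the same kind. Schemes in which each sampling time is known at the previous one are also familiar; see \cite[Chapter~14]{JP}. The elementary bound \eqref{block} below, its use for the drifts, the union bound over the grid and the final comparison of contrasts follow \cite{HRY}. Our contribution is the decomposition at an arbitrary shift and the direct evaluation of its bracket term.
\end{enumerate}

\subsection{Organization of the paper}

Section~\ref{sec:model} recalls the model. Section~\ref{sec:main} describes the observations and the estimator, states Theorem~\ref{main} and comments on its hypotheses. The whole proof is in Section~\ref{sec:proof}. The Appendix contains an example, not used in the proof, which explains our convention on the drifts.

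\section{The lead-lag model}\label{sec:model}

Fix $T>0$ and $\delta>0$, and put $\Theta=(-\delta,\delta)$. We work on a probability space $(\Omega,\cF,\PP)$ with a filtration $\F=(\cF_t)_{t\in[-\delta,T+\delta]}$ that satisfies the usual conditions, and we write $\F^s=(\cF_{t-s})_t$ for the filtration delayed by $s$. Filtrations and paths are prolonged by constants outside their interval of definition. For $\vartheta\in\Theta$, set
\[
a=\max\{-\vartheta,0\},\qquad b=\max\{\vartheta,0\}.
\]
Thus $\vartheta=b-a$, and at least one of $a,b$ is zero. This notation lets us treat both signs of $\vartheta$ together.

\begin{definition}\label{def}
A process $(X_t,Y_t)_{t\in[0,T+\delta]}$ is a \emph{regular semi-martingale with lead-lag parameter} $\vartheta$ if $X=X^c+A$ and $Y=Y^c+B$, where:
\begin{itemize}
\item $X^c$ and $Y^c$ are continuous local martingales for $\F^a$ and $\F^b$, respectively;
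\item $\langle X^c\rangle$ and $\langle Y^c\rangle$ are absolutely continuous, with densities bounded on $[0,T+\delta]$ by an almost surely finite random variable $L$;
\item $A$ and $B$ have finite total variations $V_A$ and $V_B$, and at least one of them is continuous.
\end{itemize}
\end{definition}

Removing the delays gives two continuous local martingales for the same filtration $\F$. We denote them, and their covariation at time $T$, by
\[
M_t=X^c_{t+a}-X^c_0,\qquad N_t=Y^c_{t+b}-Y^c_0,\qquad C=\langle M,N\rangle_T .
\]
Note that $\langle M,N\rangle_0=0$, because one of $M,N$ vanishes up to time $0$. The basic example is $X_t=W^{(1)}_t$, $Y_t=W^{(2)}_{t-\vartheta}$, where $\vartheta\ge0$ and $W^{(1)},W^{(2)}$ are Brownian motions with correlation $r$. There $C=rT$.

\begin{remark}\label{conventions}
This is the model of \cite[Definitions 1 and 2]{HRY}, with three points made explicit.
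\begin{enumerate}
\item[(i)] The existence of $L$ is the local boundedness of the densities assumed in \cite{HRY}, as it is used in Section~4.1 there.
\item[(ii)] For $\vartheta\ge0$, $C$ is the quantity written $\langle X^c,\tau_{-\vartheta}(Y^c)\rangle_T$ in \cite{HRY}. For $\vartheta<0$, it is the same quantity with the two assets exchanged, which is how \cite{HRY} treats negative lags.
\item[(iii)] Continuity of a drift is not listed in the definition in \cite{HRY}. It is used in Section~4.5 there, where the modulus of continuity of $X$ must tend to zero. It cannot be omitted: the Appendix shows that the theorem fails if both drifts may jump.
\end{enumerate}
\end{remark}

\section{Main result}\label{sec:main}

\subsection{The statistical model}

\begin{assumption}\label{assA}
$(X,Y)$ is a regular semi-martingale with unknown lead-lag parameter $\vartheta\in\Theta$.
\end{assumption}

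At stage $n$, each of $X$ and $Y$ is observed at finitely many random times, the first being $0$ and the last $T+\delta$. The observation times of $X$ cut $(0,T+\delta]$ into a family $\cI$ of intervals $I=(\underline I,\overline I]$. Those of $Y$ give a family $\cJ$ of intervals $J=(\underline J,\overline J]$. We write $|I|$ and $|J|$ for the lengths, $\Delta_n$ for the largest length in the two families, and $\sharp\cI,\sharp\cJ$ for the numbers of intervals.

Since these numbers may be random, we list each family in increasing order and complete the list with empty intervals $(T+\delta,T+\delta]$, which are not counted. Statements about measurability refer to the intervals of a given rank in these lists. The next assumption is Assumption~B of \cite{HRY}.

\begin{assumption}\label{assB}
There are deterministic numbers $v_n\in(0,\delta)$ and $\rho_n>0$, and deterministic finite grids $\cG^n\subset\Theta$ containing $0$, with the following properties.
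\begin{enumerate}
\item[B1.] $v_n\to0$, and $\Delta_n/v_n\to0$ in probability.
\item[B2.] The endpoints of each $I$ are $\F^{a+v_n}$-stopping times, and the endpoints of each $J$ are $\F^{b+v_n}$-stopping times.
\item[B3.] $\sharp\cG^n=\mathrm O(v_n^{-\gamma})$ for some $\gamma>0$, every point of $\Theta$ lies within distance $\rho_n$ of $\cG^n$, and $\rho_n\min\{\E[\sharp\cI],\E[\sharp\cJ]\}\to0$.
\end{enumerate}
\end{assumption}

\subsection{The estimation procedure}

For a function $Z$ and an interval $H=(\underline H,\overline H]$, write
\[
Z(H)=Z_{\overline H}-Z_{\underline H},\qquad Z(H)_t=Z_{\overline H\wedge t}-Z_{\underline H\wedge t},
\]
with $Z(\varnothing)=0$. A shift $\theta\in\Theta$ gives the pair $(I,J)$ the weight
\[
K_\theta(I,J)=1_{\{I\cap(J-\theta)\neq\varnothing\}}\times
\begin{cases}
1_{\{\overline I\le T\}}&\text{if }\theta\ge0,\\[2pt]
1_{\{\overline J\le T\}}&\text{if }\theta<0.
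\end{cases}
\]
We call the first factor the \emph{overlap} and the second the \emph{cutoff}. The contrast of \cite{HRY} is
\[
\cU^n(\theta)=\sum_{I\in\cI,\,J\in\cJ}K_\theta(I,J)\,X(I)\,Y(J),
\]
and the estimator $\widehat\vartheta_n$ is any measurable maximizer of $|\cU^n|$ over $\cG^n$.

\subsection{Convergence results}

\begin{theorem}\label{main}
Under Assumptions~\ref{assA} and~\ref{assB},
\begin{equation}\label{result}
\PP\bigl[\,C\neq0,\ |\widehat\vartheta_n-\vartheta|\ge2\Delta_n\bigr]\to0\qquad\text{as }n\to\infty .
\end{equation}
In particular, $v_n^{-1}(\widehat\vartheta_n-\vartheta)\to0$ in probability on the event $\{C\ne0\}$.
\end{theorem}

The last sentence is Theorem~1 of \cite{HRY}. It follows at once from \eqref{result} and B1.

\subsection{Discussion}

\subsubsection*{The sampling scheme}
The bound $2\Delta_n$ can be computed from the data and does not involve $v_n$. To prove \eqref{result}, we need from B1 only that $v_n\to0$ and $\PP[\Delta_n<v_n]\to1$. So for deterministic sampling the information delay $v_n$ in B2 can be a constant multiple of the mesh.

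\subsubsection*{The size of the grid}
The polynomial bound in B3 enters only in \eqref{union}. It can be relaxed to $\log\sharp\cG^n=\mathrm O(v_n^{-\kappa})$ for some $\kappa<1$. For this, choose $\kappa<\kappa'<2\alpha<1$, and replace the H\"older exponent $1/3$ in \eqref{holder} by $\alpha$ and the threshold $v_n^{1/2}$ in Step~3 below by $v_n^{\kappa'}$.

\section{Proof of Theorem \ref{main}}\label{sec:proof}

Put $I'=I-a$ and $J'=J-b$, so that $X^c(I)=M(I')$ and $Y^c(J)=N(J')$. We compare the contrast with the \emph{bracket term}
\[
\cD^n(\theta)=\sum_{I,J}K_\theta(I,J)\,\langle M,N\rangle(I'\cap J').
\]
Proposition~\ref{uniform} shows that the two are uniformly close, and Proposition~\ref{peak} locates the peak of $\cD^n$.

\subsection{Preliminaries}

Let $w_Z(h)=\sup_{|t-s|\le h}|Z_t-Z_s|$, and put $w=\max\{w_M,w_N\}$. For fixed $J$ and $\theta$, the intervals $I$ with $K_\theta(I,J)=1$ are consecutive and all meet $J-\theta$. Their union is thus an interval of length at most $3\Delta_n$. The same holds with $I$ and $J$ exchanged. Hence, for every function $Z$,
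\begin{equation}\label{block}
\Bigl|\sum_IK_\theta(I,J)Z(I)\Bigr|\le w_Z(3\Delta_n),\qquad
\Bigl|\sum_JK_\theta(I,J)Z(J)\Bigr|\le w_Z(3\Delta_n).
\end{equation}

By the Dambis--Dubins--Schwarz theorem \cite[Chapter~V, Section~1]{RY}, a continuous local martingale $Z$ started at $0$ can be written $Z=\beta_{\langle Z\rangle}$, where $\beta$ is a Brownian motion on a possibly enlarged space. We use two standard consequences. First, Brownian paths are locally H\"older continuous of order $1/3$, and $\langle M\rangle,\langle N\rangle$ are Lipschitz, so
\begin{equation}\label{holder}
w(h)=\mathrm O(h^{1/3})\quad\text{almost surely, as }h\to0 .
\end{equation}
Second, the bound $\PP[\sup_{s\le q}|\beta_s|\ge\eta]\le2\mathrm e^{-\eta^2/(2q)}$ gives
\begin{equation}\label{bernstein}
\PP\Bigl[\sup_t|Z_t|\ge\eta,\ \langle Z\rangle_\infty\le q\Bigr]\le2\mathrm e^{-\eta^2/(2q)},\qquad\eta,q>0 .
\end{equation}

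\subsection{The contrast function}

\begin{proposition}\label{uniform}
We have $\varepsilon_n:=\max_{\theta\in\cG^n}|\cU^n(\theta)-\cD^n(\theta)|\to0$ in probability.
\end{proposition}

\begin{proof}
\emph{Step 1: the drifts.} Let $\cU^n_c$ be the contrast computed from $(X^c,Y^c)$. We have
\[
X(I)Y(J)-X^c(I)Y^c(J)=X^c(I)B(J)+A(I)Y^c(J)+A(I)B(J).
\]
So \eqref{block} gives, for every $\theta$,
\[
|\cU^n(\theta)-\cU^n_c(\theta)|\le(V_A+V_B)\,w(3\Delta_n)+\min\{V_B\,w_A(3\Delta_n),\,V_A\,w_B(3\Delta_n)\}.
\]
The right-hand side does not depend on $\theta$ and tends to $0$ in probability. It remains to bound $\cU^n_c-\cD^n$.

\smallskip
\emph{Step 2: integration by parts.} By B2, the endpoints of $I'$ and $J'$ are $\F$-stopping times, and they remain so when $v_n$ is subtracted. Hence
\[
\underline{I'}\wedge(\overline{I'}-v_n)=\underline{I'}+(|I|\wedge v_n)-v_n
\]
is a stopping time not larger than $\underline{I'}$. It follows that $|I|\wedge v_n$ is $\cF_{\underline{I'}}$-measurable. Likewise, $|J|\wedge v_n$ is $\cF_{\underline{J'}}$-measurable. Now fix $\theta$ and put
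\[
k_{IJ}=K_\theta(I,J)\,1_{\{|I|<v_n,\ |J|<v_n\}},\qquad\sigma_{IJ}=\underline{I'}\vee\underline{J'}.
\]
Since $k_{IJ}$ is a Borel function of $\underline I$, $\underline J$, $|I|\wedge v_n$ and $|J|\wedge v_n$, it is $\cF_{\sigma_{IJ}}$-measurable.

It\^o's product formula for the local martingales $M(I')_t$ and $N(J')_t$ reads
\[
M(I')N(J')-\langle M,N\rangle(I'\cap J')=\int1_{J'}(t)\,M(I')_t\,\dd N_t+\int1_{I'}(t)\,N(J')_t\,\dd M_t ,
\]
with integrals over $[-\delta,T+\delta]$. Both integrands vanish for $t\le\sigma_{IJ}$. They therefore stay predictable when multiplied by $k_{IJ}$, and $k_{IJ}$ can be moved inside the integrals. Define
\[
H^\theta_t=\sum_J1_{J'}(t)\sum_Ik_{IJ}\,M(I')_t,\qquad
G^\theta_t=\sum_I1_{I'}(t)\sum_Jk_{IJ}\,N(J')_t .
\]
On each path only finitely many terms are non-zero. So $H^\theta$ and $G^\theta$ are predictable with bounded paths, and the sums commute with the integrals by the local character of stochastic integration. On $\{\Delta_n<v_n\}$ we have $k_{IJ}=K_\theta(I,J)$ for all pairs, whence
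\begin{equation}\label{decomposition}
\cU^n_c(\theta)-\cD^n(\theta)=\int H^\theta_t\,\dd N_t+\int G^\theta_t\,\dd M_t\qquad\text{on }\{\Delta_n<v_n\}.
\end{equation}

\smallskip
\emph{Step 3: the union bound.} By B1 and \eqref{holder}, the event
\[
\Omega_n=\bigl\{\Delta_n<v_n,\ \ L(T+\delta)\,w(3v_n)^2\le v_n^{1/2}\bigr\}
\]
has probability tending to $1$. Each $t$ lies in at most one $J'$. So \eqref{block}, applied to $s\mapsto M_{(s-a)\wedge t}$, gives $|H^\theta_t|\le w(3v_n)$ on $\Omega_n$. In the same way $|G^\theta_t|\le w(3v_n)$ on $\Omega_n$. On this event, each of the two stochastic integrals in \eqref{decomposition} thus has quadratic variation at most $v_n^{1/2}$. By \eqref{bernstein} and B3, for every $\eta>0$,
\begin{equation}\label{union}
\PP\Bigl[\Omega_n\cap\Bigl\{\max_{\theta\in\cG^n}|\cU^n_c(\theta)-\cD^n(\theta)|\ge2\eta\Bigr\}\Bigr]
\le4\,\sharp\cG^n\exp\Bigl(-\frac{\eta^2}{2v_n^{1/2}}\Bigr)\to0 ,
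\end{equation}
and the proposition follows.
\end{proof}

\subsection{The bracket term}

By B3, we can pick $\theta_n\in\cG^n$ with $|\theta_n-\vartheta|\le\rho_n$, and $\rho_n\to0$.

\begin{proposition}\label{peak}
\textup{(a)} If $|\theta-\vartheta|\ge2\Delta_n$, then $\cD^n(\theta)=0$.

\textup{(b)} For all large $n$, we have $|\cD^n(\theta_n)-C|\le\varepsilon_n':=L\bigl(\Delta_n+\rho_n\min\{\sharp\cI,\sharp\cJ\}\bigr)$.
\end{proposition}

\begin{proof}
Put $S=T+\delta-|\vartheta|$, so that $S>T$. The non-empty sets $I'\cap J'$ partition $(0,S]$. For $t\in(0,S]$, let $I_t\in\cI$ contain $t+a$ and let $J_t\in\cJ$ contain $t+b$. Then
\begin{equation}\label{integral}
\cD^n(\theta)=\int_0^SK_\theta(I_t,J_t)\,\dd\langle M,N\rangle_t .
\end{equation}

(a) If $K_\theta(I_t,J_t)=1$, there is $x\in I_t$ with $x+\theta\in J_t$. Then
\[
|\theta-\vartheta|\le|(x+\theta)-(t+b)|+|(t+a)-x|<2\Delta_n .
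\]

(b) Put $h=\theta_n-\vartheta$. The intervals $I_t$ and $J_t-\theta_n$ have the point $t+a-h$ in common if $t+a-h\in I_t$. They have the point $t+a$ in common if $t+b+h\in J_t$. The points of an interval that leave it under a translation by $\pm h$ form a set of length at most $|h|$. So the first condition fails on a set of $t$ of Lebesgue measure at most $\rho_n\sharp\cI$, and the second on a set of measure at most $\rho_n\sharp\cJ$. The overlap therefore equals $1$ outside a set of measure at most $\rho_n\min\{\sharp\cI,\sharp\cJ\}$.

For large $n$, $\theta_n\ge0$ implies $a=0$, and $\theta_n<0$ implies $b=0$. In both cases the interval that appears in the cutoff contains $t$. So the cutoff equals $1_{\{t\le T\}}$ unless $T-\Delta_n<t\le T$.

Thus $K_{\theta_n}(I_t,J_t)=1_{\{t\le T\}}$ outside a set of measure at most $\Delta_n+\rho_n\min\{\sharp\cI,\sharp\cJ\}$. The Kunita--Watanabe inequality gives $|\dd\langle M,N\rangle_t|\le L\,\dd t$, and (b) follows from \eqref{integral}.
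\end{proof}

\subsection{Completion of the proof of Theorem \ref{main}}

On the event $\{|\widehat\vartheta_n-\vartheta|\ge2\Delta_n\}$, Proposition~\ref{peak}(a) gives $\cD^n(\widehat\vartheta_n)=0$. Since $\widehat\vartheta_n$ is a maximizer, on this event and for large $n$,
\[
|C|-\varepsilon_n'-\varepsilon_n\le|\cU^n(\theta_n)|\le|\cU^n(\widehat\vartheta_n)|\le\varepsilon_n .
\]
The probability in \eqref{result} is therefore at most $\PP[\,0<|C|\le2\varepsilon_n+\varepsilon_n'\,]$. This tends to $0$, because $\varepsilon_n\to0$ in probability by Proposition~\ref{uniform}, and $\varepsilon_n'\to0$ in probability by B1 and B3. \qed

\section*{Appendix: Two jumping drifts}

We justify Remark~\ref{conventions}(iii). Take $T=\delta=1$ and $\vartheta=0$. Let $X^c=Y^c$ be a standard Brownian motion, so that $C=1$, and let
\[
A_t=2\cdot1_{\{t\ge1/4\}},\qquad B_t=2\cdot1_{\{t\ge3/4\}}.
\]
For $n\ge2$, observe both processes at the multiples of $1/(2n)$. Assumption~\ref{assB} holds with $v_n=n^{-1/2}$, $\rho_n=n^{-2}$ and $\cG^n=n^{-2}\mathbb Z\cap\Theta$.

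Let $I_*\in\cI$ contain $1/4$. Then $J_*=I_*+1/2$ is the interval of $\cJ$ that contains $3/4$. The proof of Proposition~\ref{uniform} applies to every term except $A(I)B(J)$, and gives
\[
\cU^n(\theta)=\cD^n(\theta)+4K_\theta(I_*,J_*)+\mathrm o_{\PP}(1)
\]
uniformly over $\cG^n$. Here $0\le\cD^n\le1$ by \eqref{integral}. Moreover, $K_\theta(I_*,J_*)=1$ exactly when $|\theta-1/2|<1/(2n)$, and the grid contains such a point. Hence $\widehat\vartheta_n\to1/2\neq\vartheta$ in probability.

\end{document}
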